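\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\optpeb}[1]{\Pi_{OPT}\left(#1\right)}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\begin{document}

\title{A Short Proof of the Two-Thirds Bound\\ for Optimal Pebbling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it pebbling move} trades two pebbles on a vertex for one pebble on an
adjacent vertex.  The {\it optimal pebbling number} $\optpeb{G}$ is the
smallest number of pebbles that can be placed on a graph $G$ so that any chosen
vertex can be reached by such moves.  Bunde, Chambers, Cranston, Milans, and
West proved that connected $n$-vertex graphs satisfy
$\optpeb{G}\le\ceil{2n/3}$ and that paths and cycles attain this value.

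We give a short self-contained proof.  The lower bound is obtained by adding
weight inequalities.  The upper bound is obtained by cutting a spanning tree
into pieces with many leaves.
\end{abstract}

\section{Introduction}

In graph pebbling, carrying a pebble across an edge costs another pebble.
A {\it distribution} $D$ on a graph $G$ places $D(v)$ pebbles on each vertex
$v$.  We write $D(S)$ for the number of pebbles on a vertex set or subgraph
$S$, and $|D|$ for the total.  A {\it pebbling move} removes two pebbles from a
vertex that has at least two and adds one pebble to a neighbor.

A vertex is {\it reachable} under $D$ if some sequence of zero or more moves
leaves a pebble on it, and {\it $2$-reachable} if some such sequence leaves at
least two.  When all vertices are reachable, $D$ is {\it solvable}.  The
{\it optimal pebbling number} $\optpeb{G}$ is the minimum of $|D|$ over solvable
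distributions.  Graphs are finite and simple, $P_n$ and $C_n$ are the path and
cycle with $n$ vertices, and a {\it leaf} is a vertex of degree 1.

Pachter, Snevily, and Voxman~\cite{psv} showed that $\optpeb{P_n}=\ceil{2n/3}$.
Bunde, Chambers, Cranston, Milans, and West~\cite{bccmw} proved that
$\optpeb{G}\le\ceil{2n/3}$ for every connected $n$-vertex graph $G$, with
equality for both $P_n$ and $C_n$.  This is the theorem we reprove (it comprises
Theorems 9 and 10 and Corollary 11 in the 2005 preprint).  The bounds in
\cite{bccmw} involving minimum degree and girth are separate results, which we
do not treat.

The lower bound has several proofs.  The one in \cite{bccmw} uses the Smoothing
Lemma to normalize the distribution and the No-Cycle Lemma to normalize the
moves, and then applies induction, checking $n\le5$ exhaustively.  Friedman and
Wyels~\cite{fw} shrink a minimal counterexample, with cases depending on the
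sizes of the piles.  Gy\H{o}ri, Katona, and Papp~\cite{gkp} deduce the bound
from a general theory of cooperation between distributions.

The upper bound is proved in \cite{bccmw} by examining the end of a longest
path in a tree; there are four cases, and the last splits into three.  The bound
is known to hold even when each vertex may start with at most two pebbles
(Papp~\cite{papp} quotes this from work of Shiue, whose proof we have not seen).
Alikhani and Aghaei~\cite{aa} derive that version from the assertion that paths
maximize the Roman domination number among trees of given order.  That
assertion fails: joining the centers of two copies of $P_5$ gives a tree with
Roman domination number 8, whereas the value for $P_{10}$ is 7.

In this paper, we prove each bound from one short lemma.  For the lower bound,
we apply the weight argument of Moews~\cite{moews} inside each component of the
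subgraph induced by the $2$-reachable vertices.  These components, with their
neighbors, are the ``regions'' used by Petr, Portier, and Stolarczyk~\cite{pps}
to study grids.  Adding weight inequalities over many targets is also a known
device; see \cite{bccmw,gkp}.  Our multipliers are those that give the value
$(n+2)/3$ for the fractional optimal pebbling number of $P_n$, a value we recall
from Herscovici, Hester, and Hurlbert~\cite{hhh}.  What we add is that, when
applied to one component at a time, this fractional estimate gives the exact
integer answer.  No induction is needed, and neither the distribution nor the
moves are modified.

For the upper bound, we use only one kind of distribution, which covers the
nonleaf vertices of a tree.  We recall this distribution from Chellali, Haynes,
Hedetniemi, and Lewis~\cite{chhl}.  What we add is a one-line count that finds a
subtree on which it spends exactly two pebbles for every three vertices.  This
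replaces the case analysis, and it also yields the version with at most two
pebbles per vertex.

Section~\ref{lower} contains the lower bound, and Section~\ref{upper} contains
the upper bound.  The proofs do not depend on any of the cited results.

\section{Optimal Pebbling of Paths and Cycles}\label{lower}

Given a distribution $D$, a {\it core} is a component of the subgraph induced by
the $2$-reachable vertices.  In any sequence of moves from $D$, every move
starts at a $2$-reachable vertex, and hence in a core.  For a core $Q$, let
$N[Q]$ be the set of vertices that lie in $Q$ or have a neighbor in $Q$.

\begin{lemma}[{\rm Core Lemma}]\label{core}
If $Q$ is a core of a distribution $D$ on a path or cycle, then
$3D(Q)\ge 2|N[Q]|$.
\end{lemma}

\begin{proof}
Fix a vertex $r$ of $Q$, and let $d$ denote distance in $Q$.  Give weight
$2^{-d(u,r)}$ to each pebble on a vertex $u$ of $Q$, and give weight 0 to
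pebbles outside $Q$.  No move enters $Q$ from outside, since no edge joins
distinct cores.  A move within $Q$ replaces two pebbles of equal weight by one
having at most twice that weight.  Thus the total weight never increases.  Since
$r$ is $2$-reachable,
\begin{equation}\label{weight}
\sum_{u\in V(Q)}D(u)\,2^{-d(u,r)}\ge2 .
\end{equation}

Suppose that $Q$ is a path, with vertices $v_1,\ldots,v_m$ in order.  Add the
inequalities~\eqref{weight} for $r=v_1,\ldots,v_m$, together with an extra copy
for $r=v_1$ and an extra copy for $r=v_m$.  In the sum, the coefficient of
$D(v_i)$ is
\[
1+\Biggl(\sum_{j=1}^{i-1}2^{-j}+2^{-(i-1)}\Biggr)
 +\Biggl(\sum_{j=1}^{m-i}2^{-j}+2^{-(m-i)}\Biggr)=1+1+1 .
\]
Hence $3D(Q)\ge2(m+2)\ge2|N[Q]|$.

Otherwise, $Q$ is the entire cycle.  Add~\eqref{weight} over all vertices $r$.
Each coefficient is less than $1+2\sum_{j\ge1}2^{-j}=3$, so again
$3D(Q)\ge2|N[Q]|$.
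\end{proof}

\begin{theorem}\label{cycles}
Every solvable distribution $D$ on $P_n$ or $C_n$ has at least $2n/3$ pebbles.
\end{theorem}

\begin{proof}
Let $U$ be the set of vertices that lie in $N[Q]$ for no core $Q$.  No move ends
in $U$, so each vertex of $U$ must start with a pebble.  The cores are disjoint
from each other and from $U$, while $U$ and the sets $N[Q]$ cover all $n$
vertices.  By Lemma~\ref{core},
\[
|D|\ \ge\ D(U)+\sum_Q D(Q)\ \ge\ |U|+\frac23\sum_Q|N[Q]|\ \ge\ \frac{2n}3 .
\qedhere
\]
\end{proof}

\section{Optimal Pebbling of Connected Graphs}\label{upper}

Trees with many leaves are cheap to pebble, because a single pebble on a vertex
suffices to pass an arriving pebble along.

\begin{lemma}[{\rm Relay Lemma}]\label{relay}
If $T$ is a tree with $n$ vertices and $k$ leaves, where $n\ge3$, then
$\optpeb{T}\le n-k+1$.
\end{lemma}

\begin{proof}
Put two pebbles on some nonleaf vertex $s$ and one on every other nonleaf
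vertex.  To reach a target, make one move along each edge of the path from $s$
to the target, in order.  The internal vertices of this path are not leaves, so
each holds two pebbles when its turn comes.
\end{proof}

\begin{theorem}\label{trees}
Every tree $T$ with $n$ vertices satisfies $\optpeb{T}\le\ceil{2n/3}$.
\end{theorem}

\begin{proof}
We argue by induction on $n$.  For $n\le2$, put a pebble on each vertex.  For
$n\ge3$, root $T$ at a leaf $r$.  Let $T_v$ be the subtree formed by a vertex
$v$ and its descendants.  Say that $T_v$ has $n_v$ vertices, of which $\ell_v$
have no children.  If $v$ has exactly one child and $n_v\ge3$, then $T_v$ has
$\ell_v+1$ leaves (counting $v$), so Lemma~\ref{relay} gives
\begin{equation}\label{branch}
\optpeb{T_v}\le n_v-\ell_v .
\end{equation}

If $n\le3\ell_r$, then~\eqref{branch} with $v=r$ completes the proof.  Suppose
that $n>3\ell_r$, and let $v$ be a vertex farthest from $r$ among those with
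$n_v\ge3\ell_v$.  Since $n_v\ge3$, the number $c$ of children of $v$ is
positive.  By the choice of $v$, each child $u$ satisfies $n_u\le3\ell_u-1$.
Summing over the children,
\[
3\ell_v\ \le\ n_v\ =\ 1+\sum_u n_u\ \le\ 1+3\ell_v-c .
\]
This forces $c=1$ and $n_v=3\ell_v$; in particular, $v\ne r$.

By~\eqref{branch}, $T_v$ has a solvable distribution with at most $2\ell_v$
pebbles.  The remaining vertices form a tree with $n-3\ell_v$ vertices, which by
induction has a solvable distribution with at most $\ceil{2n/3}-2\ell_v$
pebbles.  Together these form the desired distribution on $T$.
\end{proof}

The two bounds now combine to give the full theorem.

\begin{corollary}[{\rm Bunde et al~\cite{bccmw}}]\label{main}
Every connected graph $G$ with $n$ vertices satisfies
$\optpeb{G}\le\ceil{2n/3}$.  Moreover,
$\optpeb{P_n}=\optpeb{C_n}=\ceil{2n/3}$.
\end{corollary}

\begin{proof}
A distribution that is solvable on a spanning tree of $G$ is solvable on $G$, so
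Theorem~\ref{trees} gives the upper bound.  Since $\optpeb{G}$ is an integer,
Theorem~\ref{cycles} gives equality for $P_n$ and $C_n$.
\end{proof}

The proof of Theorem~\ref{trees} pebbles disjoint subtrees separately and never
places more than two pebbles on a vertex.  Corollary~\ref{main} therefore remains
true when only such distributions are allowed.

\end{document}
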